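\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\ey}{\mathbf{e}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Carleson's problem on waveguides]{Pointwise convergence for the Schr\"odinger equation on waveguides fails above the Euclidean and toral exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger equation, Carleson's problem, waveguide, maximal estimate, Floquet--Bloch theory}
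\subjclass[2020]{42B37, 35Q41}

\begin{abstract}
We show that the known necessary conditions in Carleson's convergence problem on the waveguide $\RR^n\times\TT^m$, which are inherited from $\RR^{n+m}$ and from $\TT^m$, are not sufficient. This happens already on $\RR^4\times\TT$. On $\RR^n\times\TT$ with $n\geq15$ we locate the critical Sobolev exponent between $\frac12-\frac1{3n+1}$ and $\frac12-\frac1{3n+9}$, whereas the Euclidean one is $\frac12-\frac1{2n+4}$. The counterexamples are lattice exponential sums carried by a thin, tilted sheet which winds around the periodic direction. The convergence result combines the Floquet transform with weighted Fourier extension estimates.
\end{abstract}

\maketitle

\section{Pointwise convergence for the Schr\"odinger equation on $\RR^n\times\TT^m$}

Let $\TT=\RR/\ZZ$, $d=n+m$ and $e(x)=\mathrm e^{2\pi i x}$. The free Schr\"odinger equation on the waveguide,
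\[
\begin{cases}
2\pi i\,\partial_t u=\Delta u & \text{in } \RR^n\times\TT^m\times\RR,\\
u(0)=f & \in L^2(\RR^n\times\TT^m),
\end{cases}
\]
is solved by
\[
U_tf(z)=\int_{\RR^n\times\ZZ^m}\hat f(\zeta)\,e(z\cdot\zeta+t|\zeta|^2)\,\drm\zeta .
\]
Here $z=(x,y)$, $\zeta=(\xi,\eta)$, and $\drm\zeta$ is the product of Lebesgue and counting measure. Carleson's problem asks how much regularity of $f$ makes $U_tf$ converge to $f$ pointwise.

\begin{definition}
The \emph{critical exponent} $s(n,m)$ is the infimum of all $s\geq0$ such that for every $f\in H^s(\RR^n\times\TT^m)$, and suitable representatives of the functions $U_tf$, one has $\lim_{t\downarrow0}U_tf=f$ almost everywhere.
\end{definition}

We prove three theorems, of which the first is the main one.

\begin{theorem}\label{thm:lower}
For $n\geq2$ we have $\displaystyle s(n,1)\geq\frac12-\frac1{3n+1}$.
\end{theorem}

\begin{theorem}\label{thm:several}
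For $n\geq3$ and $m\geq2$ we have $\displaystyle s(n,m)\geq\frac n{2(n+1)}+\frac{m-1}{4(m+1)}$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For $n\geq1$ we have $\displaystyle s(n,1)\leq\frac12-\frac1{\max\{3n+9,\,54\}}$.
\end{theorem}

\begin{remark}
Below the exponents of Theorems~\ref{thm:lower} and~\ref{thm:several} we find $f\in H^s$ and a sequence $t_j\downarrow0$ such that $\limsup_j|U_{t_j}f|=\infty$ on a set of positive measure. The choice of representatives is therefore irrelevant.
\end{remark}

To put these results in context, we recall what is known for the two factors. In Euclidean space the problem was solved by Carleson~\cite{Ca} and Dahlberg and Kenig~\cite{DK} for $d=1$. For $d\geq2$, necessity is due to Bourgain~\cite{Bo}, and sufficiency to Du, Guth and Li~\cite{DGL} and to Du and Zhang~\cite{DZ}. On the torus, the sufficient condition of~\cite{WZ,CLS} was shown to be sharp for $m\geq 2$ by Cen, Gao and Zhang~\cite{CGZ}; see also Gottlieb Fenves and Tan~\cite{GT}.

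\begin{proposition}[\cite{Ca,DK,Bo,DGL,DZ,WZ,CLS,CGZ}]
One has $s(d,0)=\frac d{2(d+1)}$ for $d\geq1$, and $s(0,m)=\frac m{m+2}$ for $m\geq2$.
\end{proposition}

On the circle, Moyua and Vega~\cite{MV} proved $\frac14\leq s(0,1)\leq\frac13$, and the upper bound has recently been lowered~\cite{One}. For waveguides, Bhimani and Choudhary obtained the following bounds.

\begin{proposition}[\cite{BC}]\label{prop:BC}
For $n,m\geq1$ one has $\frac d{2(d+1)}\leq s(n,m)\leq\frac d{d+2}$.
\end{proposition}

Product data show that also $s(n,m)\geq s(0,m)$. Altogether, the known necessary condition for $n,m\geq1$ is
\begin{equation}\label{eq:known}
s(n,m)\geq\max\Big\{\frac d{2(d+1)},\frac m{m+2}\Big\},
\end{equation}
and the question is whether equality holds. Manna and Tiwari~\cite{MT} proved $s(1,1)\leq\frac8{17}$. They also showed that at frequency $N$ the Euclidean estimates remain valid on waveguides up to time $1/N$. The issue is thus whether waves gain anything from going around the torus many times. For $m=1$ one might expect that they do not, since the exponent of the circle is smaller than that of $\RR^d$ for every $d\geq2$. Our theorems answer the question in the negative.

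\begin{corollary}
Inequality~\eqref{eq:known} is strict for $m=1$ and $n\geq4$, for $m=2$ and $n\geq6$, and for $m=3$ and $n\geq20$. Moreover,
\[
s(n,1)=\frac12-\frac1{3n}+O(n^{-2}),\qquad\text{while}\qquad s(n+1,0)=\frac12-\frac1{2n}+O(n^{-2}).
\]
\end{corollary}

For instance, $s(4,1)\geq\frac{11}{26}>\frac5{12}=s(5,0)$. For $n\geq2$, Theorem~\ref{thm:upper} replaces the upper bound in Proposition~\ref{prop:BC}, which tends to $1$, by a number below $\frac12$.

Our building block is Bourgain's product of a travelling wave packet with a lattice exponential sum~\cite{Bo}. We use it with two packet directions, as Du, Kim, Wang and Zhang~\cite{DKWZ} did for $L^p$ estimates. The idea of spreading the peaks of the sum by a Galilean drift is due to Luc\`a and Rogers~\cite{LR}. What is new is the position of this solution in the waveguide. It lives on a sheet of codimension two, which in $\RR^d$ would sweep out only a small part of the unit ball. We let it move quickly around the circle and slowly along $\RR^n$, so that each turn covers new ground. We also tilt it against the periodic direction, so that the same fast motion spreads the peaks.

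We do not determine the exact value of $s(n,1)$. Neither do we decide whether~\eqref{eq:known} is strict on $\RR^2\times\TT$ or $\RR^3\times\TT$. In the latter case Theorem~\ref{thm:lower} gives precisely the Euclidean exponent.

\section{Proofs of the lower bounds}

We write $\|x\|$ for the distance from $x\in\RR$ to $\ZZ$. Implicit constants never depend on the frequency parameters.

\subsection{Reduction to frequency sets}

\begin{lemma}\label{lem:reduction}
Let $\sigma>0$. Suppose that along a sequence $N\to\infty$ there are numbers $\tau_N\to0$, sets $\Omega_N\subset\{\zeta\in\RR^n\times\ZZ^m:|\zeta|\lesssim N\}$, and subsets $E_N$ of a fixed bounded part of the waveguide such that
\[
|\Omega_N|\,|E_N|\gtrsim N^{2\sigma}.
\]
Suppose further that for each $z\in E_N$ there is $t\in(0,\tau_N]$ for which the phase $z\cdot\zeta+t|\zeta|^2$, $\zeta\in\Omega_N$, stays within $\frac1{50}$ of a constant modulo $1$. Then $s(n,m)\geq\sigma$.
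\end{lemma}

\begin{proof}
Let $\hat f_N=\mathbf 1_{\Omega_N}$. Then $\sup_{0<t\leq\tau_N}|U_tf_N|>|\Omega_N|/2$ on $E_N$. By continuity in $t$, finitely many times suffice to achieve this on a set $E_N'\subset E_N$ with $|E'_N|\geq|E_N|/2$. Arrange these times, for all $N$, in one sequence $t_j\downarrow0$, and put $U^*f=\sup_j|U_{t_j}f|$.

Let $0\leq s<\sigma$ and assume that $U^*f<\infty$ almost everywhere for each $f\in H^s$. By Banach's principle and Nikishin's theorem~\cite[Chapter~VI]{GR}, there is a bounded set $Z$ of positive measure such that
\[
|\{z\in Z:U^*f(z)>\alpha\}|\lesssim\alpha^{-2}\|f\|_{H^s}^2\quad\text{for all }\alpha>0,\ f\in H^s.
\]
Averaging over translations, we find a translate of $E_N'$ which meets $Z$ in measure $\gtrsim|E_N|$. The corresponding translate of $f_N$ gives $|E_N|\lesssim N^{2s}/|\Omega_N|$, a contradiction. Hence, for some $f\in H^s$, the sequence $U_{t_j}f$ is unbounded on a set of positive measure.
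\end{proof}

\subsection{Exponential sums on a tilted lattice}

\begin{lemma}\label{lem:digits}
Let $B\geq2$ and $r\geq1$ be integers and $\vartheta\in\RR^r$. Among any $B^r$ consecutive integers there is $q$ with $\|qB^{-i}-\vartheta_i\|\leq1/B$ for $i=1,\dots,r$. Every real interval of length $B^{r-1}$ contains $\sigma$ with $\|\sigma B^{1-i}-\vartheta_i\|\leq1/B$ for $i=1,\dots,r$.
\end{lemma}

\begin{proof}
Changing $\vartheta$, we may assume that the integers are $0,\dots,B^r-1$ and that $\vartheta\in[0,1)^r$. Take $q=\sum_i\lfloor B\vartheta_i\rfloor B^{i-1}$. The second claim follows by applying the first to points $\sigma=\sigma_0+q/B$.
\end{proof}

Let $n\geq2$ and $r=n-1$. We first fix a small constant $c>0$, then a large constant $C_0$, and then let the integer $M$ tend to infinity. Put $B=\lceil M/c\rceil$. Denote by $\ey\in\RR^{n+1}$ the unit vector in the periodic direction of $\RR^n\times\TT$. Choose an orthonormal basis $a,b,v_1,\dots,v_r$ of $\RR^{n+1}$ in which
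\begin{equation}\label{eq:tilt}
\ey=\beta b+\frac12\sum_{i=1}^rB^{1-i}v_i,\qquad \tfrac12\leq\beta\leq1.
\end{equation}
This is possible because the last term has length less than $2/3$.

Given $R\geq M^2$ and a velocity $V\in\RR^{n+1}$, put $W=R^{1/2}$ and $\lambda=R/M$. Let $\Omega_0$ consist of the points
\begin{equation}\label{eq:frequencies}
\zeta=-\frac V2+\lambda k+\omega,\qquad k=\sum_{i=1}^rk_iv_i,\quad k_i\in\{0,\dots,M-1\},
\end{equation}
with $|\omega\cdot a|,|\omega\cdot b|\leq W$ and $|\omega\cdot v_i|\leq1$. Set
\[
\Omega=(\Omega_0+[-1,1]\ey)\cap(\RR^n\times\ZZ).
\]
If $(\xi,\eta)\in\Omega_0$, then $(\xi,\lfloor\eta\rfloor)\in\Omega$. Thus $|\Omega|$ is at least the volume of $\Omega_0$, and
\begin{equation}\label{eq:Omega}
|\Omega|\geq RM^{n-1}.
\end{equation}

\begin{lemma}\label{lem:focus}
Let $z\in\RR^{n+1}$, $0<t\leq c/R$ and $\tilde z=z-tV$. Assume that, for all $i$,
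\begin{equation}\label{eq:focus}
\|\lambda^2t\|\leq\frac{10c}{M^2},\quad
|\tilde z\cdot a|,|\tilde z\cdot b|\leq\frac{10c}W,\quad
|\tilde z\cdot v_i|\leq10c,\quad
\|\lambda\tilde z\cdot v_i\|\leq\frac{10c}M.
\end{equation}
Then $z\cdot\zeta+t|\zeta|^2$, $\zeta\in\Omega$, stays within $\frac1{100}$ of a constant modulo $1$.
\end{lemma}

\begin{proof}
Every $\zeta\in\Omega$ has the form~\eqref{eq:frequencies} with the bounds on $\omega$ doubled. Up to a constant, the phase equals
\[
\lambda\tilde z\cdot k+\lambda^2t|k|^2+\tilde z\cdot\omega+2t\lambda k\cdot\omega+t|\omega|^2 .
\]
The first two terms are within $O_n(c)$ of integers. The other three are $O_n(c)$; for the fourth term, note that $k$ is orthogonal to $a$ and $b$. It remains to take $c$ small.
\end{proof}

Modulo $1$, the phase depends only on the class of $z$ in $\RR^{n+1}/\ZZ\ey=\RR^n\times\TT$. We will use the lemma near the times $t_j=j/\lambda^2$.

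\subsection{One periodic direction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose
\[
W=M^{n+1},\qquad R=W^2,\qquad N=RM^{n-1}=M^{3n+1},\qquad V=Ra+C_0N\ey .
\]
Then $|\zeta|\lesssim N$ on $\Omega$. Let
\[
P=\{w\in\RR^{n+1}:|w\cdot a|,|w\cdot b|\leq c/W,\ |w\cdot v_i|\leq c\text{ for all }i\},
\]
and let $E$ be the image in $\RR^n\times\TT$ of the sheets
\[
t_jV+P,\qquad 1\leq j\leq\frac{cR}{2M^2}.
\]
Since $t_j\leq c/(2R)$, the set $E$ stays in a fixed bounded region.

\emph{1. Every point of $E$ is hit by a peak.} Let $z=t_jV+w$ with $w\in P$. By Lemma~\ref{lem:digits} there is $0\leq q<B^r$ with $\|\lambda w\cdot v_i-qB^{-i}\|\leq c/M$ for all $i$. Take $t=t_j+\rho$, where
\[
\rho=\frac{2q}{C_0BN\lambda}\leq\frac{2B^{r-1}}{C_0M^{r-1}R^2}\leq\frac c{R^2}
\]
for $C_0$ large. Then $t\leq c/R$ and $\|\lambda^2t\|\leq c/M^2$. We have $\tilde z=w-\rho V$, so that~\eqref{eq:tilt} gives $\lambda\tilde z\cdot v_i=\lambda w\cdot v_i-qB^{-i}$. Finally,
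\[
|\rho V|\lesssim B^{r-1}/\lambda\lesssim M^{-2}W^{-1}.
\]
Hence~\eqref{eq:focus} holds for large $M$.

\emph{2. The sheets do not overlap in the waveguide.} Suppose that $t_jV+w=t_{j'}V+w'+l\ey$ with $w,w'\in P$ and $l\in\ZZ$. Put $\tau=t_j-t_{j'}$. The components along $a$ and $b$ give
\[
|\tau|R\leq\frac{2c}W,\qquad|C_0N\tau-l|\leq\frac{4c}W .
\]
By the first inequality $|C_0N\tau|\leq2cC_0M^{-2}$, so the second forces $l=0$ for large $M$. The second inequality now yields
\[
|j-j'|\leq\frac{4c\lambda^2}{C_0NW}=\frac{4c}{C_0}<1 .
\]
Therefore $j=j'$ and $w=w'$.

\emph{3. Conclusion.} By Step~2, $|E|\gtrsim RM^{-2}|P|\gtrsim M^{-2}$. Together with~\eqref{eq:Omega} this gives
\[
|\Omega|\,|E|\gtrsim NM^{-2}=N^{1-\frac2{3n+1}} .
\]
The theorem follows from Lemmas~\ref{lem:focus} and~\ref{lem:reduction}.
\end{proof}

\subsection{Several periodic directions}

Now we let the sheet wind faster. Each point of a fixed box in $\RR^n\times\TT$ then sees a peak during a short time interval. Within this interval, a second exponential sum covers the remaining torus.

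\begin{proof}[Proof of Theorem~\ref{thm:several}]
Let $\ell=m-1$ and choose
\[
R=C_0M^{n+1},\qquad N=R^2,\qquad V=Ra+\frac Nc\,\ey+\sum_{i=1}^rV_iv_i .
\]
Here $V_i\in[0,\lambda)$ is determined by $V_i/\lambda\equiv-\Lambda B^{1-i}$ modulo $1$, where $\Lambda=c\lambda/W$. Let
\[
P=\{z\in\RR^{n+1}:c/4\leq z\cdot a\leq c/2,\ |z\cdot b|\leq c,\ |z\cdot v_i|\leq c\text{ for all }i\}.
\]

\emph{1. The first periodic variable.} We claim that for every $z\in P$ there are $l\in\ZZ$ and an interval $I_z\subset(0,c/R]$ of length $c^2/(NR)$ such that~\eqref{eq:focus} holds for $z+l\ey$ and all $t\in I_z$.

Consider the integers $j$ with $0\leq z\cdot a-t_jR\leq c/W$. They are consecutive and satisfy $0<t_j\leq c/(2R)$. Their number is at least $cW/M^2-1\geq cW/(2M^2)$, because $n\geq3$ and $C_0$ is large. Given such a $j$ and $\sigma'\in[0,\Lambda]$, choose $l\in\ZZ$ and $\rho\in[0,c/N]$ with
\[
l-(t_j+\rho)\frac Nc=h:=-\frac{z\cdot b}\beta+\frac{2\sigma'}\lambda .
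\]
For $t=t_j+\rho$ we have $\tilde z:=z+l\ey-tV=z+h\ey-tRa-t\sum_iV_iv_i$. Consequently
\[
\|\lambda^2t\|\leq c/M^2,\qquad|\tilde z\cdot a|,|\tilde z\cdot b|\leq2c/W,\qquad|\tilde z\cdot v_i|\leq4c .
\]
Moreover, modulo $1$,
\[
\lambda\tilde z\cdot v_i\equiv\vartheta_i(z)+(\sigma'+j\Lambda)B^{1-i}-\lambda\rho V_i ,
\]
where $\vartheta_i(z)$ is independent of $j$ and $\sigma'$, and $|\lambda\rho V_i|\leq c/M^2$. As $j$ and $\sigma'$ vary, $\sigma'+j\Lambda$ fills an interval of length at least
\[
\frac{cW\Lambda}{2M^2}=\frac{c^2C_0M^{r-1}}2\geq B^{r-1}.
\]
By Lemma~\ref{lem:digits} we can thus arrange $\|\lambda\tilde z\cdot v_i\|\leq2c/M$ for all $i$. Increasing $t$ by at most $c^2/(NR)$ moves $\tilde z$ by at most $2c/R$, so that~\eqref{eq:focus} persists. This proves the claim.

\emph{2. The other periodic variables.} Let $K=\lfloor R^{1/(\ell+2)}\rfloor$ and $D=\lceil K/c\rceil$. Since $D^\ell\lesssim R$, there is a multiple $G$ of $2D^\ell$ with $C_0N/K\leq G\leq2C_0N/K$. Put
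\[
\Gamma=\tfrac G2(D^{-1},\dots,D^{-\ell})+G\{0,\dots,K-1\}^\ell\subset\ZZ^\ell .
\]
Let $y'\in\TT^\ell$ and $t=q/G^2$ with $q\in\ZZ$. For the element $\eta'\in\Gamma$ with index $\kappa\in\{0,\dots,K-1\}^\ell$ we have, modulo $1$,
\[
y'\cdot\eta'+t|\eta'|^2\equiv\text{const}+\sum_{i=1}^\ell\kappa_i\,(Gy_i'+qD^{-i}).
\]
The interval $I_z$ contains at least $c^2C_0^2K^\ell-1\geq D^\ell$ consecutive times of this form. By Lemma~\ref{lem:digits}, for one of them the last sum is within $c\ell\leq\frac1{100}$ of an integer for every $\kappa$.

\emph{3. Conclusion.} We apply Lemma~\ref{lem:reduction} to $\Omega\times\Gamma$, on which $|\zeta|\lesssim N$, and to the image of $P\times\TT^\ell$, which has measure $\gtrsim1$. By~\eqref{eq:Omega},
\[
|\Omega\times\Gamma|\gtrsim RM^{n-1}K^\ell\gtrsim N^{\frac n{n+1}+\frac{m-1}{2(m+1)}} .\qedhere
\]
\end{proof}

\section{Less than half a derivative is sufficient on $\RR^n\times\TT$}

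In this section $d=n+1$,
\[
p=\max\Big\{9,\frac{n+3}2\Big\},
\]
and implicit constants may depend on $\eps>0$. Theorem~\ref{thm:upper} states that $s(n,1)\leq\frac12-\frac1{6p}$. For a compactly supported $L^2$ function $g$ on a Euclidean space we write
\[
\mathcal Eg(z,t)=\int g(\zeta)\,e(z\cdot\zeta+t|\zeta|^2)\,\drm\zeta .
\]

\subsection{Floquet--Bloch reduction}

We deduce the theorem from a Euclidean estimate in which only the time function is periodic.

\begin{proposition}\label{prop:periodic}
Let $1\leq R\leq N$, and let $\mathbf t\colon\RR^n\times\RR\to[0,1/R]$ be measurable and $1$-periodic in $y$. If $g$ is supported in $\{|\xi|\leq R,\ |\eta|\leq N\}$, then
\[
\int_{\RR^d}|\mathcal Eg(z,\mathbf t(z))|^2\,\drm z\lesssim N^{1+\eps}\max\{N/R,R^{1/2}\}^{-1/p}\,\|g\|_2^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, given Proposition~\ref{prop:periodic}]
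\emph{1. Passing to a fibre.} The Floquet transform~\cite{Ku} decomposes a periodic weighted norm of a Schr\"odinger solution into fibres; it is used in this way for observability estimates in~\cite{Ta}. Let $\hat f$ be supported in $\{|\xi|\leq R,\ |\eta|\leq N\}\cap(\RR^n\times\ZZ)$ and let $0<\kappa<1$. For $\eta\in\ZZ$ and $\vartheta\in[0,1)$ put $g(\xi,\eta+\vartheta)=\hat f(\xi,\eta)\mathbf 1_{[0,\kappa]}(\vartheta)$. For $j\in\ZZ$,
\[
\mathcal Eg(z+j\ey,t)=\int_0^\kappa e(j\vartheta)\,u_\vartheta(z,t)\,\drm\vartheta,
\]
where
\[
u_\vartheta(z,t)=\int_{\RR^n\times\ZZ}\hat f(\zeta)\,e\big(z\cdot(\zeta+\vartheta\ey)+t|\zeta+\vartheta\ey|^2\big)\,\drm\zeta .
\]
Parseval's identity in $j$ gives
\[
\int_{\RR^d}|\mathcal Eg(z,\mathbf t(z))|^2\,\drm z=\int_{\RR^n\times[0,1]}\int_0^\kappa|u_\vartheta(z,\mathbf t(z))|^2\,\drm\vartheta\,\drm z .
\]
We have $\|g\|_2^2=\kappa\|f\|_2^2$, and $u_\vartheta(z,t)\to U_tf(z)$ as $\vartheta\to0$. Apply Proposition~\ref{prop:periodic} with $2N$ in place of $N$, divide by $\kappa$, and use Fatou's lemma as $\kappa\to0$. Since $\mathbf t$ is arbitrary and $U_t$ is unitary, we obtain for every interval $I$ of length $\lesssim1/R$
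\begin{equation}\label{eq:interval}
\big\|\sup_{t\in I}|U_tf|\big\|_2^2\lesssim N^{1+\eps}\max\{N/R,R^{1/2}\}^{-1/p}\|f\|_2^2\leq N^{1-\frac1{3p}+\eps}\|f\|_2^2 .
\end{equation}

\emph{2. Passing to unit time.} Let $\mathcal B\subset\RR^n$ be a unit ball, let $N$ be a power of two, and let $\hat f$ be supported in $|\zeta|\leq N$. We claim that
\begin{equation}\label{eq:maximal}
\big\|\sup_{0\leq t\leq1}|U_tf|\big\|_{L^2(\mathcal B\times\TT)}^2\lesssim N^{1-\frac1{3p}+\eps}\|f\|_2^2 .
\end{equation}
Take a power of two $R_0\approx N^{1/(2p)}$. Split $f$ into a piece with $|\xi|\leq R_0$ and $O(\log N)$ pieces with $R/2<|\xi|\leq R$, where $R_0<R\leq N$. For the first piece, sum~\eqref{eq:interval} over $R_0$ intervals. This suffices, since $R_0(N/R_0)^{-1/p}\lesssim N^{-1/(3p)}$.

For the other pieces we localize in time, following an idea of Lee~\cite{Le}. Given a measurable $\mathbf t\colon\mathcal B\times\TT\to[0,1]$, let
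\[
T_jf(z)=\mathbf 1_{\{j\leq R\mathbf t(z)<j+1\}}\,U_{\mathbf t(z)}\Pi f(z).
\]
Here $\Pi$ has the multiplier $\chi(\xi/R)\mathbf 1_{|\eta|\leq N}$, with $\chi$ smooth, supported in $\frac14\leq|\xi|\leq2$, and equal to $1$ on $\frac12\leq|\xi|\leq1$. If $|j-k|$ exceeds a large constant, integration by parts in $\xi$ bounds the kernel of $T_jT_k^*$ by $O_J(NR^{n-J})$ for every $J$. As $R>R_0$, this is $O(N^{-10})$. The $T_j$ have orthogonal ranges, and hence $\|\sum_jT_j\|^2\lesssim1+\max_j\|T_j\|^2$. Now~\eqref{eq:interval} gives~\eqref{eq:maximal}.

If $f\in H^s$ with $s>\frac12-\frac1{6p}$, then by~\eqref{eq:maximal} the Littlewood--Paley series of $U_tf(z)$ converges uniformly in $t\in[0,1]$ for almost every $z$. Its sum is continuous in $t$, which proves the theorem.
\end{proof}

\subsection{Two weighted extension estimates}

The proof of Proposition~\ref{prop:periodic} rests on two known results. The first is due to Carbery, Iliopoulou and Wang.

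\begin{proposition}[{\cite[Theorem~1.2]{CIW}}]\label{prop:CIW}
Let $g$ be supported in a fixed ball of $\RR^d$, let $w\geq0$, and let $\Sigma\subset\RR^{d+1}$ be a ball of radius $R\geq1$. Then
\[
\int_\Sigma|\mathcal Eg|^2w\lesssim R^\eps\sup_T\Big(\int_Tw^{\frac{d+2}2}\Big)^{\frac2{d+2}}\|g\|_2^2,
\]
where $T$ ranges over the tubes of length $R$ and radius $R^{1/2}$.
\end{proposition}

\begin{remark}\label{rem:slab}
The same estimate holds for a slab $\Sigma=\RR^d\times I$ with $|I|=R$. Indeed, cover the slab by boundedly overlapping $R$-balls. Let $\psi_j$ be translates of an $R$-dilated Schwartz function, with $|\psi_j|\geq1$ on the $j$-th ball and with Fourier support in the ball of radius $1/R$ about the origin. Then
\[
\psi_j\mathcal Eg=\int_{|\sigma|\lesssim1/R}e(\sigma t)\,\mathcal Eg_{j,\sigma}\,\drm\sigma,\qquad\int\|g_{j,\sigma}\|_2^2\,\drm\sigma=\|\psi_j\mathcal Eg\|_2^2 .
\]
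Apply the proposition to each $g_{j,\sigma}$, use the Cauchy--Schwarz inequality in $\sigma$, and note that $\sum_j\|\psi_j\mathcal Eg\|_2^2\lesssim R\|g\|_2^2$.
\end{remark}

The second result is planar. For a function $H$ on $\RR^2$ with a given decomposition into $K$ pieces, let $\Br_AH$ denote, at each point, the $A$-th largest of the moduli of the pieces. This is the broad part in the sense of Guth~\cite{Gu}. In the next two statements the pieces come from cutting the range $[0,1]$ of the first frequency variable into $K$ equal intervals. The following theorem is due to Wu.

\begin{proposition}[{\cite[Theorem~1.3]{Wu}}]\label{prop:Wu}
Let $0<\eps<10^{-3}$, $\eps'>0$ and $S^{\eps'}\leq A\leq K\leq S^{\eps^4}$. Let $X\subset[0,S]^2$ be a union of unit lattice squares, of which $O(r)$ meet any disc of radius $r\geq1$. Then, for $g\in L^2([0,1])$,
\[
\int_X(\Br_A\mathcal Eg)^2\lesssim_{\eps,\eps'}S^{2\eps}|X|^{4/9}\|g\|_2^2 .
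\]
\end{proposition}

What matters for us is that $\frac49<\frac12$. A smaller exponent, as in~\cite{ZZ}, would only lower the number $9$ in the definition of $p$. We need a version for measures and for a neighbourhood of the parabola.

\begin{lemma}\label{lem:measure}
Let $\eps,\eps',S,A,K$ be as in Proposition~\ref{prop:Wu}, with $S$ a large power of two. Let $\mu$ be a measure on $[0,S)^2$ of total mass $|\mu|$, which gives mass $O(r)$ to every disc of radius $r\geq1$. If $H\in L^2(\RR^2)$ has Fourier support in $\{(\eta,\tau):0\leq\eta\leq1,\ |\tau-\eta^2|\leq2/S\}$, then
\[
\int(\Br_AH)^2\,\drm\mu\lesssim_{\eps,\eps'}S^{2\eps-1}|\mu|^{4/9}\|H\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $A'=\lfloor A/(1+\log S)^3\rfloor\geq S^{\eps'/2}$. We may assume that $\mu(Q)\leq1$ for all unit lattice squares $Q$. Order these squares so that those inside any dyadic square are consecutive. Assign to them consecutive half-open real intervals of lengths $\mu(Q)$. For $u$ uniformly distributed in $[0,1)$, let $X_u$ be the union of those $Q$ whose interval meets $u+\ZZ$. Then $Q$ is selected with probability $\mu(Q)$, and a dyadic square of side $r$ contains $O(r)$ selected squares. Taking expectations in Proposition~\ref{prop:Wu} and using Jensen's inequality, we get
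\begin{equation}\label{eq:sampled}
\sum_Q\mu(Q)\int_Q(\Br_{A'}\mathcal Eg)^2\lesssim S^{2\eps}|\mu|^{4/9}\|g\|_2^2 .
\end{equation}

Let $q=(q_1,q_2)$ and $q'$ lie in the same square $Q$. Then
\[
H(q)=\iint\hat H(\eta,\eta^2+\sigma)\,e\big(q'\cdot(\eta,\eta^2)\big)\,e\big((q-q')\cdot(\eta,\eta^2)+q_2\sigma\big)\,\drm\eta\,\drm\sigma .
\]
Expanding the last exponential gives $H(q)=\sum_{\alpha\in\NN_0^3}c_\alpha(q,q')\,\mathcal Eg_\alpha(q')$, where
\[
|c_\alpha|\leq\frac{(2\pi)^{|\alpha|}}{\alpha!},\qquad
g_\alpha(\eta)=\eta^{\alpha_1+2\alpha_2}\int\hat H(\eta,\eta^2+\sigma)(S\sigma)^{\alpha_3}\,\drm\sigma ,
\]
and $\|g_\alpha\|_2\lesssim2^{|\alpha|}S^{-1/2}\|H\|_2$. The same expansion holds for each piece of $H$. The terms with $|\alpha|>\log S$ contribute $O(S^{-10}\|H\|_2)$. For each of the at most $(1+\log S)^3$ other terms, fewer than $A'$ pieces exceed $\Br_{A'}\mathcal Eg_\alpha(q')$. Hence
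\[
\Br_AH(q)\leq\sum_{|\alpha|\leq\log S}\frac{(2\pi)^{|\alpha|}}{\alpha!}\Br_{A'}\mathcal Eg_\alpha(q')+O(S^{-10}\|H\|_2).
\]
Take the $L^2$ norm over $q'\in Q$ and then over $q$ with respect to $\mu$. Minkowski's inequality, \eqref{eq:sampled} and $|\mu|\lesssim S$ finish the proof.
\end{proof}

\subsection{Separating the periodic frequencies}

Let $L\geq1$, and let $\nu$ be a measure on the $(y,t)$-plane with
\begin{equation}\label{eq:marginal}
\nu(J\times\RR)\leq|J|\quad\text{for all intervals }J.
\end{equation}
For $|\theta|\leq2L$ and $1\leq h\leq L$ define
\[
\omega_{\theta,h}(y,t)=\Big(1+\frac{|y+2\theta t|}h+|t|\Big)^{-10},\qquad\delta_{\theta,h}=\frac1L\,\omega_{\theta,h}*\nu .
\]
For $r\geq1$, the set $\{|y+2\theta t|\leq rh,\ |t|\leq r\}$ projects to a $y$-interval of length $O(Lr)$. Thus~\eqref{eq:marginal} implies $\delta_{\theta,h}\lesssim1$.

\begin{lemma}\label{lem:planar}
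Let $F=\sum_\theta F_\theta$, where $\theta\in\frac12\ZZ$, $|\theta|\leq2L$, and $F_\theta$ is a bounded function with Fourier support in $\{|\eta-\theta|\leq\frac14,\ |\tau-\eta^2|\leq1\}$. Then
\[
\int|F|^2\,\drm\nu\lesssim L^{1+\eps}\sum_hh^{-1/9}\sum_\theta\int_{\RR^2}|F_\theta|^2\,\delta_{\theta,h}^{4/9},
\]
where $h$ runs through the powers of two in $[1,L]$.
\end{lemma}

\begin{proof}
We use the broad--narrow iteration of Bourgain and Guth~\cite{BG}. By the triangle inequality we may assume that all $\theta$ lie in one coset of $\ZZ$. All intervals $I$ below are unions of intervals $[\theta-\frac12,\theta+\frac12)$, and $F_I=\sum_{\theta\in I}F_\theta$.

\emph{1. Unit intervals.} The Fourier support of $F_\theta$ lies in the parallelogram $|\eta-\theta|\leq1$, $|\tau-\theta^2-2\theta(\eta-\theta)|\leq2$. Therefore $|F_\theta|^2\lesssim|F_\theta|^2*\omega_{\theta,1}$, and
\begin{equation}\label{eq:unit}
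\int|F_\theta|^2\,\drm\nu\lesssim L\int|F_\theta|^2\delta_{\theta,1}\lesssim L\int|F_\theta|^2\delta_{\theta,1}^{4/9}.
\end{equation}
This proves the lemma for bounded $L$. From now on $\eps$ is small and $L$ is large. Let $K$ be the largest power of two not exceeding $L^{\eps^5}$, and let $A=\lceil K^\eps\rceil$.

\emph{2. The broad part.} Let $I=[\gamma,\gamma+h)$ meet $[-2L,2L]$, where $h$ is a power of $K$ with $L^\eps<h\leq L$. Decompose $F_I$ into the pieces $F_J$ belonging to $K$ equal subintervals $J$. We claim that
\begin{equation}\label{eq:broad}
\int(\Br_AF_I)^2\,\drm\nu\lesssim L^{1+4\eps}h^{-1/9}\sum_{\theta\in I}\int|F_\theta|^2\delta_{\theta,h}^{4/9}.
\end{equation}
Tile the plane by translates $\Box$ of $\{0\leq y+2\gamma t<h,\ 0\leq t<1\}$. Fix a Schwartz function with modulus at least $1$ on $[0,1]^2$ and Fourier support in $[-\frac14,\frac14]^2$. Transport it to $\Box$ by means of the coordinates $((y+2\gamma t)/h,t)$, and call the result $\psi_\Box$. For $\theta\in I$, the function $\psi_\Box F_\theta$ has Fourier support in $\{|\eta-\theta|\leq\frac12,\ |\tau-\eta^2|\leq2\}$. In particular, these functions are orthogonal.

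Up to a translation, the map $(y,t)\mapsto(h(y+2\gamma t),h^2t)$ sends $\Box$ to $[0,S)^2$, where $S=h^2$. Its Jacobian is $h^3$. After a modulation, $\psi_\Box F_I$ becomes a function $H$ as in Lemma~\ref{lem:measure}, whose pieces correspond to the $\psi_\Box F_J$. The conditions on $A$ and $K$ hold with $\eps'=\eps^6/4$.

The preimage of a disc of radius $r$ projects to a $y$-interval of length $O(Lr/h^2)$. By~\eqref{eq:marginal}, the image $\mu$ of $h^2L^{-1}\nu|_\Box$ is therefore admissible in Lemma~\ref{lem:measure}. We obtain
\begin{align*}
\int_\Box(\Br_AF_I)^2\,\drm\nu
&\lesssim\frac L{h^2}\,h^{4\eps-2}\Big(\frac{h^2\nu(\Box)}L\Big)^{4/9}h^3\,\|\psi_\Box F_I\|_2^2\\
&\leq L^{1+4\eps}h^{-1/9}\Big(\frac{\nu(\Box)}L\Big)^{4/9}\sum_{\theta\in I}\|\psi_\Box F_\theta\|_2^2 .
\end{align*}
Since $|\theta-\gamma|\leq h$, at a point which is $r$ tiles away from $\Box$ we have $\nu(\Box)/L\lesssim(1+r)^{10}\delta_{\theta,h}$. The decay of $\psi_\Box$ thus gives $\sum_\Box(\nu(\Box)/L)^{4/9}|\psi_\Box|^2\lesssim\delta_{\theta,h}^{4/9}$, and~\eqref{eq:broad} follows.

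\emph{3. Iteration.} At the cost of a factor $O(K)$, split $F$ into $O(K)$ functions $F_I$, where $|I|$ is the largest power of $K$ not exceeding $L$. Apply the pointwise inequality
\[
|F_I|^2\leq2A^2\sum_J|F_J|^2+2K^2(\Br_AF_I)^2
\]
repeatedly, until the intervals have length at most $L^\eps$. The number $j$ of steps satisfies $K^j\leq L$ and $j\leq2\eps^{-5}$, so that $(2A^2)^j\lesssim L^{2\eps}$. Estimate the broad terms by~\eqref{eq:broad}. For the final intervals use $|F_I|^2\leq L^\eps\sum_{\theta\in I}|F_\theta|^2$ and~\eqref{eq:unit}. This proves the lemma with $10\eps$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
Put $L=N/R$ and $W=R^{1/2}$, and rescale by $(z,t)\mapsto(Rz,R^2t)$. Then $g$ is supported in $\{|\xi|\leq1,\ |\eta|\leq L\}$, while $\mathbf t$ takes values in $[0,R]$ and is $R$-periodic in $y$. For $\theta\in\frac12\ZZ$ let $g_\theta$ be the restriction of $g$ to $\theta-\frac14\leq\eta<\theta+\frac14$.

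For each $x\in\RR^n$ apply Lemma~\ref{lem:planar} to $F_\theta=\mathcal Eg_\theta(x,\cdot,\cdot)$ and to the image $\nu_x$ of Lebesgue measure under $y\mapsto(y,\mathbf t(x,y))$. The weights $\delta_{\theta,h}$ now depend on $x$ as well. Integration in $x$ gives
\begin{equation}\label{eq:separated}
\int|\mathcal Eg(z,\mathbf t(z))|^2\,\drm z\lesssim L^{1+\eps}\sum_hh^{-1/9}\sum_\theta\int_{\RR^{d+1}}|\mathcal Eg_\theta|^2\delta_{\theta,h}^{4/9}.
\end{equation}

Fix $\theta$ and $h$, write $\delta=\delta_{\theta,h}$, and use the coordinates $(x,\tilde y,t)$ with $\tilde y=y+2\theta t$. In these coordinates $|\mathcal Eg_\theta|=|\mathcal E\tilde g|$, where $\tilde g$ is a translate of $g_\theta$ supported in $|\zeta|\leq2$.

Let $Q$ be a half-open square of side $W$ in the $(\tilde y,t)$-plane. It projects to a $y$-interval of length $O(LW)$. Moreover, since $W\leq R$, no two of the numbers $y$ with $(y,\mathbf t(x,y))\in Q$ are congruent modulo $R$. This is where periodicity enters, and we conclude that
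\[
\nu_x(Q)\lesssim\min\{LW,R\}.
\]
As $\|\omega_{\theta,h}\|_1\lesssim h$, the mean of $\delta$ over any such square is
\[
\lesssim\frac hL\cdot\frac{\min\{LW,R\}}{W^2}=\frac h{\max\{L,W\}} .
\]
This bound is uniform in $x$. It therefore holds for the mean over any cube of side $W$, and hence over any tube $T$ as in Proposition~\ref{prop:CIW}.

Let $\Sigma_k$ be the slab $kR\leq t<(k+1)R$, $k\in\ZZ$, and put $w_k=\delta^{4/9}\mathbf 1_{\Sigma_k}$. Since $\nu_x$ is supported in $0\leq t\leq R$, the argument which showed $\delta\lesssim1$ gives $\delta\lesssim(1+|k|)^{-9}$ on $\Sigma_k$. As $p\geq9$, it follows that $w_k^p\lesssim(1+|k|)^{-3p}\delta$. Because $|T|\approx R^{(d+2)/2}$ and $p\geq(d+2)/2$, H\"older's inequality yields
\[
\Big(\int_Tw_k^{\frac{d+2}2}\Big)^{\frac2{d+2}}\lesssim R\,\Big(\frac1{|T|}\int_Tw_k^p\Big)^{1/p}\lesssim\frac R{(1+|k|)^3}\Big(\frac h{\max\{L,W\}}\Big)^{1/p}.
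\]
Apply Proposition~\ref{prop:CIW} and Remark~\ref{rem:slab} on each $\Sigma_k$ and sum over $k$. We find
\[
\int|\mathcal Eg_\theta|^2\delta_{\theta,h}^{4/9}\lesssim R^{1+\eps}h^{1/p}\max\{L,W\}^{-1/p}\|g_\theta\|_2^2 .
\]
Insert this into~\eqref{eq:separated}. We have $h^{1/p-1/9}\leq1$, there are $O(1+\log L)$ values of $h$, and $LR=N$. The proposition follows.
\end{proof}

\end{document}
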